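\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
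\newcommand{\kbar}{\bar k}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\veps}{\varepsilon}
\newcommand{\twomat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\leg}[1]{\left(\tfrac{#1}{p}\right)}

\begin{document}
\title[Symplectic $\phi$-congruence quotients]{Symplectic $\phi$-congruence quotients of the modular group in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babei, Fiori and Franc showed that a family $\phi_x$ of representations of the modular group has dense image in $\Sp_4(\ZZ_p)$ when $p>7$ and $x$ is a primitive root mod $p$. We replace this hypothesis by a necessary and sufficient condition, and we do so for symplectic groups of every degree $2g\geq 4$ over every finite commutative ring. Over $\ZZ_p$ the condition in degree four is that the order of $x$ mod $p$ is not $1$, $2$, $3$, $4$ or $6$. In higher degree it is that $p>2g$ and $x^4\not\equiv 1\pmod p$. In degree four we also classify all surjections from the modular group, and we determine the Galois orbits of the curves of prime level in the family.
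\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The congruence subgroups of the modular group $\Gamma=\SL_2(\ZZ)$ arise by reducing its standard representation modulo integers. Babei, Fiori and Franc \cite{BFF} proposed doing the same with any homomorphism $\phi$ from $\Gamma$ to a linear algebraic group. This gives the \emph{principal $\phi$-congruence subgroups}
\[
\Gamma(\phi,N)=\{\gamma\in\Gamma\mid \phi(\gamma)\equiv 1\pmod N\},
\]
which are typically noncongruence. The first problem about such a family is to identify the quotients $\Gamma/\Gamma(\phi,N)$. The main result of \cite{BFF}, its Theorem 1.1, concerns a family $\phi_x$ of symplectic representations of degree four. It states that $\phi_x$ induces a surjection from the profinite completion $\widehat\Gamma$ onto $\Sp_4(\ZZ_p)$ if $p>7$ and $x$ is a primitive root mod $p$. The authors point to general finite fields and to other groups as substantially harder cases, and they have since treated $G_2(\FF_p)$ in \cite{BFF2}.

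The family $\phi_x$ exists in every even degree. Let $n=2g-1$, and let $\sigma\colon\GL_2\to\GL_{2g}$ be the $n$th symmetric power, normalized by
\[
\sigma(\gamma)\nu(v)=\nu(\gamma v),\qquad \nu(X,Y)=(X^n,X^{n-1}Y,\dots,Y^n)^t.
\]
For a unit $x$ of a commutative ring put $D=\diag(x,x^{-1},x,x^{-1},\dots,x,x^{-1})$ and
\begin{equation}\label{eq:family}
\phi_x\twomat1101=\sigma\twomat1101D,\qquad \phi_x\twomat0{-1}10=\sigma\twomat0{-1}10D.
\end{equation}
For $g=2$ these are exactly the matrices of \cite[Theorem 1.1]{BFF}. In general they form a curve in a family of braid group representations found by Tuba and Wenzl \cite[\S1.5]{TW} and studied further by Albeverio and Kosyak \cite{AK}. If $x$ is rational and the image is known to be Zariski dense, then strong approximation \cite{MVW} gives surjectivity outside an unspecified finite set of primes. Our aim is to find this set exactly.

In degree four the problem is related to the $(2,3)$-generation of $\PSp_4(\FF_q)$. Liebeck and Shalev \cite{LS} showed that this group is not a quotient of $\Gamma$ in characteristic $2$ or $3$. In the other characteristics, generators were constructed by Cazzola and Di Martino \cite{CD} and by Pellegrini, Tamburini Bellani and Vsemirnov \cite{PTV}. The moduli space of such generating pairs is a surface. In the coordinates $(s,t)$ used below, the symplectic generators of \cite{PTV} lie on the line $t=-3$, while the family of \cite{BFF} lies on the parabola $s^2=4t$.

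In Section \ref{s:rings} we reduce surjectivity over a finite ring to surjectivity over its residue fields, together with a condition on traces. In Section \ref{s:four} we treat the whole moduli space in degree four, and in Section \ref{s:higher} we treat the family \eqref{eq:family} in all higher degrees. Together these give the following result.

\begin{thm}\label{t:main}
Let $g\geq2$, let $A$ be a finite commutative ring, and let $x\in A^\times$. Then $\phi_x$ maps $\Gamma$ onto $\Sp_{2g}(A)$ if and only if
\begin{align*}
6(x^4-1)(x^6-1)&\in A^\times\quad\text{and}\quad A=\ZZ[x^2+x^{-2}] &&\text{when } g=2,\\
(2g)!\,(x^4-1)&\in A^\times\quad\text{and}\quad A=\ZZ[x^2] &&\text{when } g\geq3.
\end{align*}
In particular, for any prime $p$ and any $x\in\ZZ_p^\times$, the map $\phi_x$ induces a surjection $\widehat\Gamma\to\Sp_{2g}(\ZZ_p)$ if and only if
\begin{enumerate}
\item $g=2$ and the order of $x$ mod $p$ is not $1$, $2$, $3$, $4$ or $6$; or
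\item $g\geq3$, $p>2g$ and $x^4\not\equiv1\pmod p$.
\end{enumerate}
\end{thm}

See Definition \ref{d:onto} for our convention on symplectic forms. A primitive root modulo a prime $p>7$ has order at least $10$, so (1) contains the theorem of \cite{BFF}. Taking $A=\ZZ/N\ZZ$ gives, for each rational $x$, the exact list of levels $N$ at which $\phi_x$ identifies $\Gamma/\Gamma(\phi_x,N)$ with $\Sp_{2g}(\ZZ/N\ZZ)$. In degree four we can dispense with the family altogether.

\begin{thm}\label{t:four}
Let $A$ be a finite commutative ring and let $\rho\colon\Gamma\to\Sp_4(A)$ be any homomorphism. Write the characteristic polynomial of $\rho\smat1101$ as $Z^4-sZ^3+(t+2)Z^2-sZ+1$, and put
\[
\Delta=st\,(s^2-t-3)\bigl(t(t+2)^2-s^2(s^2-t-3)\bigr).
\]
Then $\rho$ is surjective if and only if
\begin{enumerate}
\item $\rho(-1)=-1$ and $\tr\rho\smat{-1}{1}{-1}{0}=1$;
\item $6\Delta\in A^\times$;
\item $A=\ZZ[s^2,t]$.
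\end{enumerate}
Every pair $(s,t)\in A^2$ satisfying {\rm(2)} and {\rm(3)} comes from exactly one $\GSp_4(A)$-conjugacy class of surjections.
\end{thm}

The proof of Theorem \ref{t:four} uses the list of maximal subgroups of $\Sp_4(\FF_q)$, as in \cite{BFF} and \cite{PTV}. In higher degree we use no such list. The starting point is that the image of $\smat1101$ plus its inverse is, up to a scalar, independent of $x$. This gives irreducibility, the ring of traces and the Jordan form at the cusp. We then show that the image contains a group of Lie type in characteristic $p$, and identify that group using the monodromy at the cusp. This step uses a theorem of Blau and Zhang \cite{BZ}, in the form given by Guralnick, Herzig and Tiep \cite{GHT}, and so it depends on the classification of finite simple groups.

In Section \ref{s:curves} we count the normal subgroups of $\Gamma$ with quotient $\Sp_4(\FF_p)$. We also answer, at level $p$, the question from the introduction of \cite{BFF} of whether varying the primitive root $x$ gives a single Galois orbit of curves: it does. We do not compute the image of $\widehat\Gamma$ at the primes where surjectivity fails, nor the Galois action when $g\geq3$.

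\subsection{Notation}
\begin{itemize}
\item[---] $S=\smat0{-1}10$, $T=\smat1101$ and $Q=-TS=\smat{-1}1{-1}0$, so that $T=QS$;
\item[---] $A$ is a finite commutative ring, and $\ZZ[a_1,\dots,a_r]$ is the subring generated by $a_1,\dots,a_r\in A$. A subring that contains a unit of $A$ also contains its inverse;
\item[---] $k$ is a finite field of characteristic $p$, with algebraic closure $\kbar$;
\item[---] $n=2g-1$, and $v_0,\dots,v_n$ is the standard basis of $A^{2g}$.
\end{itemize}

\section{Surjections over finite rings}\label{s:rings}
\subsection{Definitions}
Recall that
\[
\Gamma=\langle S,Q\mid S^4=Q^3=[S^2,Q]=1\rangle,
\]
and that the conjugates of $T$ generate $\Gamma$. We have $\sigma(S)v_j=(-1)^jv_{n-j}$, and so $\sigma(S)D=D^{-1}\sigma(S)$. Hence \eqref{eq:family} defines a representation, with
\[
\phi_x(S)^2=-1,\qquad \phi_x(Q)=\sigma(Q).
\]
It preserves the alternating form with antidiagonal matrix $J_{i,n-i}=(-1)^i\binom ni$, because $\nu(v)^tJ\nu(w)=\det(v,w)^n$ and $D^tJD=J$. This form is perfect if $(2g)!$ is invertible. The following convention covers the remaining cases too.

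\begin{dfn}\label{d:onto}
A representation $\Gamma\to\GL_{2g}(A)$ \emph{maps onto $\Sp_{2g}(A)$}, or is \emph{surjective}, if its image is the full isometry group of some perfect alternating form on $A^{2g}$.
\end{dfn}

If $\phi_x$ is surjective and $J$ is perfect, then the form in question is a unit multiple of $J$. Surjectivity passes to quotients of $A$. We first dispose of the obvious obstructions.

\begin{lem}\label{l:obstruction}
Let $g\geq2$ and $x\in k^\times$. If $p\leq2g$ or $x^4=1$, then $\phi_x$ does not map onto $\Sp_{2g}(k)$.
\end{lem}
\begin{proof}
If $p=2$, then $\sigma(\gamma)$ is the Kronecker product of $\Sym^{g-1}(\gamma)$ and $\gamma$ for $\gamma\in\SL_2(\FF_2)$, and $D=1\otimes\diag(x,x^{-1})$. So the image has order at most $6|\SL_2(k)|$, which is too small.

If $2<p<2g$, then $D$ is a linear combination of $1$ and $\sigma(\diag(1,-1))$. So the image lies in the span of $\sigma(\GL_2(\FF_p))$. It is therefore reducible over $\kbar$, since the irreducible representations of $\GL_2(\FF_p)$ in characteristic $p$ have dimension at most $p$.

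If $x^4=1$, then $D=\pm\sigma(\diag(x,x^{-1}))$, and the image lies in $\sigma(\SL_2(k))$.
\end{proof}

Let $\Lambda=\langle Q,SQS^{-1}\rangle$. This is a normal subgroup of $\Gamma$ with cyclic quotient. It contains $-T^2$, and it has no subgroup of index two. If $6\in A^\times$ then $\Sp_{2g}(A)$ is perfect, so a homomorphism $\Gamma\to\Sp_{2g}(A)$ is surjective if and only if its restriction to $\Lambda$ is.

\begin{dfn}
The \emph{trace ring} $A_\rho$ of $\rho\colon\Gamma\to\GL_{2g}(A)$ is the subring of $A$ generated by the traces of the elements of $\rho(\Lambda)$.
\end{dfn}

\subsection{Lifting from the residue fields}
Results of the following kind are well known; see \cite{Man} and \cite{AB} for general statements over local rings. We include a proof of the version that we need.

\begin{prop}\label{p:lift}
Let $g\geq2$ and $(2g)!\in A^\times$. A homomorphism $\rho\colon\Gamma\to\Sp_{2g}(A)$ is surjective if and only if it is surjective modulo every maximal ideal and $A_\rho=A$.
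\end{prop}
\begin{proof}
The conditions are necessary, since every element of $A$ is the trace of a symplectic matrix. Assume that they hold, and put $G=\rho(\Lambda)$.

Suppose first that $A$ is local, with maximal ideal $\fm\neq0$ and residue field $k$. For an ideal $I$ let $K(I)$ be the kernel of reduction mod $I$. By induction on $|A|$ we have $G\cdot K(I)=\Sp_{2g}(A)$ whenever $I\neq0$. If $\fm I=0$, then $K(I)\cong\fg\otimes_kI$ with $\fg=\mathfrak{sp}_{2g}(k)$. The $\Sp_{2g}(k)$-module $\fg\cong\Sym^2(k^{2g})$ is absolutely irreducible, and its Galois twists are pairwise nonisomorphic \cite{St63}. So the $\FF_p$-span of the operators by which $\Sp_{2g}(k)$ acts is all of $\End_k(\fg)$. Hence $G\cap K(I)=K(I')$ for an ideal $I'\subseteq I$. It therefore suffices to show that $G\cap K(I)\neq1$ for one ideal $I$ with $\fm I=0$. There are three cases.

If $\fm^2\neq0$, let $I=\fm^r$ be the last nonzero power of $\fm$, and choose $b\in\fm$ and $c\in\fm^{r-1}$ with $bc\neq0$. In $\SL_2(A)\subseteq\Sp_{2g}(A)$, the commutator of $\diag(1+b,(1+b)^{-1})$ and $\smat1c01$ is $\smat1{2bc}01\neq1$. Both matrices lie in $G\cdot K(I)$, and $K(I)$ is central in $K(\fm)$. So this commutator lies in $G\cap K(I)$.

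If $\fm^2=0$ and $p\neq0$ in $A$, let $1+N\in G$ lift a transvection. Then $pN^2=N^4=0$. As $p\geq5$, we get $(1+N)^p=1+pN$, a nontrivial element of $G\cap K(\fm)$.

If $\fm^2=0$ and $p=0$ in $A$, then $A=k\oplus\fm$. We have $\Ext^1_{\Sp_{2g}(k)}(k^{2g},k^{2g})=0$ for $g\geq2$ and $p>2g$, as a special case of \cite[Theorem 1.3]{GHT}. So if $G\cap K(\fm)=1$, then $G$ is conjugate in $\GL_{2g}(A)$ to $\Sp_{2g}(k)$. This gives $A_\rho=k$, a contradiction.

In general $A=\prod A_i$ with $A_i$ local, with residue fields $k_i$. A subgroup of a product of finite perfect groups is the whole product if it maps onto the product of any two factors \cite[Lemma 5.2.2]{Rib}. So we may suppose that $A=A_1\times A_2$. The only simple quotient of $\Sp_{2g}(A_i)$ is $\PSp_{2g}(k_i)$, since the group is perfect and the kernel of this quotient is solvable. If $G$ is proper, Goursat's lemma shows that the projections of $G$ to $\PSp_{2g}(k_1)$ and $\PSp_{2g}(k_2)$ differ by an isomorphism. This isomorphism is induced by a field isomorphism $\iota\colon k_1\to k_2$ and a similitude. Since $\Lambda$ has no character of order two, the same relation holds between the projections to $\Sp_{2g}(k_1)$ and $\Sp_{2g}(k_2)$. The image of $A_\rho$ in $k_1\times k_2$ then lies in the graph of $\iota$, which contradicts $A_\rho=A$.
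\end{proof}

\section{Symplectic representations of degree four}\label{s:four}
In this section $\rho\colon\Gamma\to\Sp_4(A)$ is a homomorphism, with \emph{parameters} $(s,t)$ as in Theorem \ref{t:four}. We call $\rho$ \emph{admissible} if $\rho(-1)=-1$ and $\tr\rho(Q)=1$. Write $\Delta=s\Delta_1\Delta_2$, where
\[
\Delta_1=t(s^2-t-3),\qquad \Delta_2=t(t+2)^2-s^2(s^2-t-3).
\]

\subsection{Moduli of admissible representations}
Scott's inequality \cite[Theorem 1]{Sco} states that a finite-dimensional representation $M$ of $\Gamma$ over a field satisfies
\begin{equation}\label{eq:scott}
\dim M^S+\dim M^Q+\dim M^T\leq\dim M+\dim M^\Gamma+\dim(M^*)^\Gamma.
\end{equation}
We apply it as in \cite{PTV}.

\begin{lem}\label{l:admissible}
If $\rho$ is surjective, then $6\in A^\times$ and $\rho$ is admissible.
\end{lem}
\begin{proof}
The group $\PSp_4(k)$ is not generated by an involution and an element of order three if $p=2$ or $3$; see \cite[Proposition 6.2]{LS} or \cite[Theorem 6.1]{PTV}. So $6\in A^\times$. We may suppose that $A$ is local. Then $\rho(-1)=\pm1$, since it is central, and
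\begin{equation}\label{eq:decomp}
A^4=V_0\perp V_1,\qquad V_0=\ker(\rho(Q)-1),\quad V_1=\ker(\rho(Q)^2+\rho(Q)+1).
\end{equation}
The trace of $\rho(Q)$ is $4$, $1$ or $-2$ according as $V_0$ has rank $4$, $2$ or $0$. So we may pass to the residue field $k$. If $\tr\rho(Q)\neq1$, then \eqref{eq:scott} for $M=\End(k^4)$ gives $8+8+4\leq18$. If $\tr\rho(Q)=1$ and $\rho(-1)=1$, then \eqref{eq:scott} for $M=\mathfrak{sp}_4(k)$ gives $6+4+2\leq10$. Both are absurd.
\end{proof}

Over an algebraically closed field, the rigidity and irreducibility statements in the next lemma go back to Tuba and Wenzl \cite[\S2.9]{TW}; see also \cite[\S4]{PTV}.

\begin{lem}\label{l:moduli}
Suppose that $6\in A^\times$.
\begin{enumerate}
\item If $(s,t)\in A^2$ and $\Delta_1\in A^\times$, then there is an admissible $\rho$ with parameters $(s,t)$. It is unique up to conjugation by $\GSp_4(A)$.
\item If moreover $s\in A^\times$, then $A_\rho=\ZZ[s^2,t]$.
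\item An admissible $\rho$ over $k$ is absolutely irreducible if and only if $\Delta_1\neq0$. In this case the minimal polynomial of $\rho(T)$ has degree four.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\rho$ be admissible. We put it in a normal form, working on each local factor of $A$. Both summands in \eqref{eq:decomp} are free of rank two, and $V_1$ has a basis $v,\rho(Q)v$. After conjugating by a similitude, we may assume that the form is the determinant on each summand and that
\[
\rho(Q)=\twomat100\omega,\qquad\omega=\twomat0{-1}1{-1}.
\]
Write $\bar m$ for the adjugate of a $2\times2$ matrix $m$. A symplectic matrix with square $-1$ is the same thing as a matrix
\[
\rho(S)=\twomat\alpha\beta{-\bar\beta}\delta,\quad\tr\alpha=\tr\delta=0,\quad\alpha\beta=-\beta\delta,\quad\det\alpha=\det\delta=1-\det\beta.
\]
From $T=QS$ we get $s=\tr(\omega\delta)$ and $\tr\rho(T)^2=s^2+6\det\beta-4$. Since also $\tr\rho(T)^2=s^2-2t-4$, we have $\det\beta=-t/3$.

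The algebra $C=A[\omega]$ is quadratic \'etale over $A$. Put $\theta=\omega-\bar\omega$ and $j=\smat0110$. Then $\theta^2=-3$, $j\omega=\bar\omega j$ and $M_2(A)=C\oplus Cj$. The conditions $\tr\delta=0$, $\tr(\omega\delta)=s$ and $\det\delta=1+t/3$ say that
\[
\delta=-\tfrac s3\theta+zj,\qquad z\in C,\qquad z\bar z=\tfrac13(s^2-t-3).
\]

(1) The norm $C^\times\to A^\times$ is onto. So we can choose such a $z$, choose any $\beta$ of determinant $-t/3$, and put $\alpha=-\beta\delta\beta^{-1}$. If $(z',\beta')$ is another choice, Hilbert's Theorem 90 gives $w\in C^\times$ with $z'=zw/\bar w$. The similitude $\diag(\beta'w\beta^{-1},w)$ conjugates the first representation to the second.

(2) The projection $\pi_0=(1+\rho(Q)+\rho(Q)^2)/3$ satisfies
\[
\tr\bigl(\pi_0\rho(S)\pi_0\rho(S)^{-1}\bigr)=-\tr\alpha^2=2+2t/3.
\]
Together with the formula for $\tr\rho(T)^2$, this shows that $A_\rho$ contains $B=\ZZ[s^2,t]$. Conversely, put $\delta'=s\delta$. The traces and determinants of $\omega$, $\delta'$ and $\omega\delta'$ lie in $B$. By the Cayley--Hamilton theorem, so does the trace of every word in $\omega$ and $\delta'$. Conjugation by $\diag(s\beta,1)^{-1}$ fixes $\rho(Q)$ and sends $s\rho(S)$ to $\smat{-\delta'}1{s^2t/3}{\delta'}$. So every word in $\rho(Q)$ and $\rho(S)$ of even degree in $\rho(S)$ has trace in $B$.

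(3) We work over $\kbar$. If $t=0$, then $\ker\bar\beta\subseteq V_0$ is a nonzero invariant subspace. If $t\neq0$, the invariant subspaces are the spaces $\beta W\oplus W$ with $W\subseteq V_1$ stable under $\omega$ and $\delta$. Since $j$ exchanges the two eigenlines of $\omega$, there is such a line $W$ exactly when $z\bar z=0$. Finally, if $\rho$ is absolutely irreducible, then \eqref{eq:scott} bounds the dimension of the centralizer of $\rho(T)$ in $\End(k^4)$ by $18-8-6=4$.
\end{proof}

\subsection{Surjectivity over finite fields}
Let $A=k$ with $p\geq5$, and let $x^{\pm1},y^{\pm1}\in\kbar$ be the eigenvalues of $\rho(T)$. With $a=x+x^{-1}$ and $b=y+y^{-1}$ we have
\begin{equation}\label{eq:ab}
s=a+b,\qquad t=ab,\qquad\Delta_2=(b-a^3+3a)(a-b^3+3b).
\end{equation}
In the five-dimensional orthogonal representation of $\PSp_4(k)$, the eigenvalues of $\rho(T)$ are $1,\xi^{\pm1},\eta^{\pm1}$, where $\xi=xy$ and $\eta=x/y$. With $X=\xi+\xi^{-1}$ and $Y=\eta+\eta^{-1}$ we have
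\begin{equation}\label{eq:XY}
\begin{aligned}
s^2&=(X+2)(Y+2),& t&=X+Y,\\
s^2-t-3&=(X+1)(Y+1),\quad&\Delta_2&=-(X^2-2-Y)(Y^2-2-X).
\end{aligned}
\end{equation}

\begin{lem}\label{l:necessary}
If $\rho\colon\Gamma\to\Sp_4(k)$ is surjective, then $\Delta\neq0$.
\end{lem}
\begin{proof}
By Lemmas \ref{l:admissible} and \ref{l:moduli}, $\rho$ is admissible and $\Delta_1\neq0$. The twist of $\rho$ by the character $S\mapsto-1$, $Q\mapsto1$ is admissible with parameters $(-s,t)$. If $s=0$, the twist is conjugate to $\rho$. The conjugating matrix is nonscalar and commutes with $\rho(\Lambda)=\Sp_4(k)$, which is impossible.

If $\Delta_2=0$, we may assume by \eqref{eq:ab} that $b=a^3-3a$. Let $\psi\colon\Gamma\to\SL_2(\kbar)$ be given by \eqref{eq:family} with $g=1$. Then $\Sym^3\psi$ is admissible with parameters $(s,t)$, so it is conjugate to $\rho$ over a finite extension of $k$. Hence $\rho(\Gamma)$ has abelian Sylow $p$-subgroups, which is false.
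\end{proof}

\begin{prop}\label{p:four}
Let $p\geq5$ and let $\rho\colon\Gamma\to\Sp_4(k)$ be admissible. If $\Delta\neq0$ and $k=\FF_p(s^2,t)$, then $\rho$ is surjective.
\end{prop}
\begin{proof}
Let $\overline T$ be the image of $\rho(T)$ in $\PSp_4(k)$. By \eqref{eq:XY}, neither $\xi$ nor $\eta$ has order $2$ or $3$, and $\eta\neq\xi^{\pm2}$. In particular $\overline T$ is not unipotent.

We claim that the order $m$ of $\overline T$ is at least $7$. If $m\leq6$, then $p\nmid m$, since otherwise $m=p=5$ and $\overline T$ is unipotent. So $\rho(T)$ is semisimple, and its eigenvalues are distinct by Lemma \ref{l:moduli}(3). Hence $\xi^{\pm1},\eta^{\pm1}$ are four distinct $m$th roots of unity, each of order at least $4$. This forces $m=5$ and $\eta=\xi^{\pm2}$, a contradiction.

Suppose that $\rho(\Gamma)$ lies in a maximal subgroup $M$. By Mitchell's classification, as given in \cite[Tables 8.12 and 8.13]{BHR}, one of the following holds:
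\begin{enumerate}
\item[(a)] $M$ is reducible;
\item[(b)] $M$ permutes two complementary planes in $\kbar^4$;
\item[(c)] $M$ is conjugate into $\kbar^\times\GSp_4(k_0)$ for a proper subfield $k_0\subset k$;
\item[(d)] $M$ is $\SL_2(k)$, acting by the symmetric cube;
\item[(e)] $M/\{\pm1\}$ is $A_6$ or $S_6$, or it is $A_7$ and $p=7$;
\item[(f)] $M/\{\pm1\}$ is $2^4.A_5$ or $2^4.S_5$, acting by signed permutation matrices in the five-dimensional representation.
\end{enumerate}
Case (a) is excluded by Lemma \ref{l:moduli}(3). In case (b), $\rho(T)$ must exchange the planes, because its conjugates generate an absolutely irreducible group. This gives $s=0$. In case (c) we get $s^2,t\in k_0$, and in case (d) we get $\Delta_2=0$ by \eqref{eq:ab}. In case (e), every element of $M/\{\pm1\}$ is unipotent or has order at most $6$.

In case (f), a cycle of $\overline T$ of length $l$ contributes a factor $Z^l\pm1$ to its characteristic polynomial. No root has order $2$ or $3$, so the possible factors are $Z-1$, $Z^2+1$, $Z^4+1$ and $Z^5-1$. If $Z^4+1$ occurs, then $t=X+Y=0$. Otherwise $\overline T$ has order at most $5$. So every case is impossible.
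\end{proof}

\begin{proof}[Proof of Theorem \ref{t:four}]
If $\rho$ is surjective, then (1) and (2) follow from Lemma \ref{l:admissible} and from Lemma \ref{l:necessary} applied to each residue field. Condition (3) follows from Proposition \ref{p:lift} and Lemma \ref{l:moduli}(2). Conversely, if (1)--(3) hold, then $\rho$ is surjective modulo each maximal ideal by Proposition \ref{p:four}, and $A_\rho=A$ by Lemma \ref{l:moduli}(2). So Proposition \ref{p:lift} applies. The last assertion follows from Lemma \ref{l:moduli}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} for $g=2$]
By Lemma \ref{l:obstruction} we may assume that $6\in A^\times$. Then $\phi_x$ is admissible, with parameters $(2a,a^2)$ where $a=x+x^{-1}$. Hence $\ZZ[s^2,t]=\ZZ[x^2+x^{-2}]$ and
\[
\Delta=6a^5(a^2-1)(a^2-4)^2=6x^{-11}(x^2+1)^5(x^4+x^2+1)(x^2-1)^4.
\]
Now apply Theorem \ref{t:four}. For the statement about $\ZZ_p$, take $A=\ZZ/p^r\ZZ$ for all $r$.
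\end{proof}

\section{The family in higher degree}\label{s:higher}
In this section $g\geq3$. We write $\phi=\phi_x$ and $a=x+x^{-1}$.

\subsection{The trace ring}
Suppose that $(2g)!\in A^\times$. Define operators $e$ and $f$ by
\[
ev_j=(n-j+1)v_{j-1},\qquad fv_j=(j+1)v_{j+1},\qquad v_{-1}=v_{n+1}=0.
\]
Then $\sigma(T)=\exp(e)$ and $\sigma(S)e\sigma(S)^{-1}=-f$. Since $D$ commutes with $e^2$, we have
\begin{equation}\label{eq:ef}
\phi(S)e^2\phi(S)^{-1}=f^2.
\end{equation}
Let $\veps=\diag(1,-1,\dots,1,-1)$. Then $2D^{\pm1}=a\pm(x-x^{-1})\veps$ and $\veps\exp(-e)=\exp(e)\veps$. Adding $\phi(T)=\exp(e)D$ to its inverse, we obtain the identity on which this section rests:
\begin{equation}\label{eq:cosh}
\phi(T)+\phi(T)^{-1}=a\cosh(e).
\end{equation}

\begin{lem}\label{l:algebra}
If $p>2g$, then $e^2$, $f^2$ and $\sigma(Q)$ generate the ring $M_{2g}(\FF_p)$.
\end{lem}
\begin{proof}
By Burnside's theorem it suffices to prove irreducibility over $\overline\FF_p$. Let $V_{\rm ev}$ and $V_{\rm odd}$ be spanned by the $v_j$ with $j$ even and odd, respectively. Each is irreducible under $e^2$ and $f^2$, and the kernels of $e^2$ on them are spanned by $v_0$ and $v_1$. We have
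\[
e^2f^2v_0=2n(n-1)v_0,\qquad e^2f^2v_1=6(n-1)(n-2)v_1.
\]
These eigenvalues differ by $4(n-1)(n-3)$, which is nonzero as $3<n<p$. So $V_{\rm ev}$ and $V_{\rm odd}$ are not isomorphic, and they are the only proper nonzero subspaces stable under $e^2$ and $f^2$. Neither is stable under $\sigma(Q)$, because $\sigma(Q)v_n=v_0$ and $\sigma(Q)v_0=-\sum_jv_j$.
\end{proof}

\begin{lem}\label{l:trace}
If $(2g)!\,a\in A^\times$, then $\phi(\Lambda)$ spans $M_{2g}(A)$ over $A$, and $A_\phi=\ZZ[x^2]$.
\end{lem}
\begin{proof}
The generators $\sigma(Q)$ and $D^{-1}\sigma(SQS^{-1})D$ of $\phi(\Lambda)$ have entries in $\ZZ[x^2]$, so $A_\phi\subseteq\ZZ[x^2]$. Let $\cE$ be the $A_\phi$-span of $\phi(\Lambda)$. It is a ring normalized by $\phi(S)$, its elements have traces in $A_\phi$, and it contains $\sigma(Q)$ and $\phi(T)^{\pm2}$. Squaring \eqref{eq:cosh} shows that $a^2\cosh^2(e)\in\cE$. Taking traces gives $a^2\in A_\phi$, and so $\cE$ contains
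\[
\cosh^2(e)-1=e^2+\tfrac13e^4+\cdots.
\]
As $e$ is nilpotent, $e^2$ is a polynomial in this element with coefficients in the prime subring of $A$. Thus $e^2\in\cE$, and $f^2\in\cE$ by \eqref{eq:ef}. By Lemma \ref{l:algebra} and Nakayama's lemma, $\cE$ contains all matrix units. Hence $A_\phi$ contains all entries of all elements of $\cE$, and in particular the entry $x^2$ of $\phi(T)^2$.
\end{proof}

\subsection{The monodromy at the cusp}
In this subsection and the next we take $A=k$, with $p>2g$ and $x^4\neq1$. Put $V=\kbar^{2g}$ and $G=\phi(\Gamma)$. By Lemma \ref{l:trace}, $G$ is irreducible on $V$.

Let $\phi(T)=hu$ be the Jordan decomposition, with $h\in G$ semisimple and $u\in G$ unipotent. The eigenspaces $V_+$ and $V_-$ of $h$, for the eigenvalues $x$ and $x^{-1}$, have dimension $g$. By \eqref{eq:cosh},
\[
\phi(T)^{-1}(\phi(T)-x)(\phi(T)-x^{-1})=a(\cosh(e)-1).
\]
Therefore $\ker(u-1)=\ker e^2=\langle v_0,v_1\rangle$, and \emph{$u$ acts on each of $V_+$ and $V_-$ as a single Jordan block of size $g$}. In particular $u$ has order $p$. Let $H$ be the subgroup generated by the conjugates of $u$ in $G$.

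\begin{lem}\label{l:Hirred}
The group $H$ is irreducible on $V$.
\end{lem}
\begin{proof}
Suppose not. By Clifford's theorem and the Jordan form of $u$, the space $V$ is a sum of two irreducible $H$-modules, and $u$ has a single block on each. If they are not isomorphic, then $\Gamma$ permutes them transitively. So $T$ exchanges them, which contradicts $\tr\phi(T)=ga\neq0$.

Hence $V\cong W\oplus W$, and $H$ spans an algebra isomorphic to $\End(W)$. Conjugation by $h$ is an automorphism of this algebra of order prime to $p$. It is induced by an element of $\GL(W)$ commuting with the Jordan block $u|_W$, and such an element is a scalar times a unipotent. So the automorphism is trivial, and $h$ centralizes $H$. In particular $h$ preserves $\langle v_{n-1},v_n\rangle$, the fixed space of $\phi(S)u\phi(S)^{-1}$.

Now $h$ is upper triangular, and each diagonal block of $h$ is the semisimple part of the corresponding block of $\phi(T)$. So the lower right $3\times3$ blocks of $\phi(T)$ and $h$ are
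\[
\begin{pmatrix}x^{-1}&2x&x^{-1}\\0&x&x^{-1}\\0&0&x^{-1}\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}x^{-1}&2x&c\\0&x&x^{-1}\\0&0&x^{-1}\end{pmatrix}
\]
for some $c$. The second matrix minus $x^{-1}$ must have rank one, which gives $c=2/(x-x^{-1})\neq0$. Thus $hv_n\notin\langle v_{n-1},v_n\rangle$, a contradiction.
\end{proof}

Write $[r]$ for a unipotent Jordan block of size $r$. We shall twice use the Clebsch--Gordan formula
\begin{equation}\label{eq:CG}
[r]\otimes[r']=[r+r'-1]\oplus[r+r'-3]\oplus\dots\oplus[\,|r-r'|+1\,],
\end{equation}
which is valid in characteristic $p$ when $r+r'-1\leq p$.

\begin{lem}\label{l:p2}
The order of $H$ is divisible by $p^2$.
\end{lem}
\begin{proof}
Otherwise $P=\langle u\rangle$ is a Sylow subgroup of $H$. Let $N$ be its normalizer in $H$. By \eqref{eq:CG}, the element $u$ acts on $\End(V)$ with four blocks of each of the sizes $1,3,\dots,2g-1$. There is no block of size $p$.

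Let $M$ be an indecomposable $H$-summand of $\End(V)$. Distinct conjugates of $P$ meet trivially. So, by the Green correspondence \cite[\S10]{Alp}, $M|_N$ is the sum of an indecomposable module and a projective module. The projective summand is zero, since it would be free over $P$. Thus $M|_N$ is indecomposable, and hence a summand of the module induced from a single block $[r]$ for $P$. As $P$ is normal in $N$, all blocks of $u$ on $M$ have this same size $r$.

It follows that the four blocks of size one make up an $H$-summand of $\End(V)$ on which $P$ acts trivially. The conjugates of $P$ generate $H$, so $\dim\End_H(V)\geq4$. This contradicts Lemma \ref{l:Hirred}.
\end{proof}

\subsection{The algebraic envelope}
We use the following consequence of \cite[Theorem 2.1]{GHT}, which is derived from \cite{BZ}. In all other cases of that theorem the Sylow $p$-subgroups have order $p$.

\begin{thm}[Blau--Zhang, Guralnick--Herzig--Tiep]\label{t:BZ}
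Let $H$ be a finite irreducible subgroup of $\GL_d(\kbar)$ generated by elements of $p$-power order, where $1<d<p$. If $p^2$ divides $|H|$, then $H/Z(H)$ is a direct product of simple groups of Lie type in characteristic $p$.
\end{thm}

We also use two theorems of Steinberg \cite{St63}. Let $\cH$ be a simply connected simple algebraic group over $\kbar$, and let $F$ be the composite of a graph automorphism and the $m$th power of the $p$-power Frobenius map ${\rm Fr}$. The irreducible $\cH$-modules with $p^m$-restricted highest weights restrict to a complete set of pairwise nonisomorphic irreducible $\cH^F$-modules. Each of them is a tensor product of Frobenius twists of modules with $p$-restricted highest weights.

\begin{lem}\label{l:envelope}
There are $\cH$ and $F$ as above, and an irreducible representation $\pi\colon\cH\to\GL(V)$ with $p$-restricted highest weight $\lambda$, such that $H=\pi(\cH^F)$. Moreover, $\pi(\cH)$ contains the image of the cocharacter $\mu$ for which $\mu(z)$ acts on $V_\pm$ as $z^{\pm1}$.
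\end{lem}
\begin{proof}
Theorem \ref{t:BZ} applies by Lemmas \ref{l:Hirred} and \ref{l:p2}. The centre of $H$ consists of scalars and $H$ is generated by elements of order $p$, so $H$ is perfect. It is thus a central product of quasisimple groups $H_1,\dots,H_r$. Since $p\geq7$ there are no exceptional Schur multipliers \cite[\S6.1]{GLS}, and each $H_i$ is a quotient of a group $\cH_i^{F_i}$. We have $V=V_1\otimes\dots\otimes V_r$, where $V_i$ is a tensor product of twists of nontrivial $p$-restricted $\cH_i$-modules.

All Jordan blocks of $u$ have the same size. So, by \eqref{eq:CG}, $u$ acts nontrivially on only one of all these tensor factors. A nontrivial unipotent element of $\cH_i$ acts nontrivially on every factor of $V_i$. After renumbering, therefore, $u\in H_1$ and $V_1$ has a single factor. By the definition of $H$, the group $G$ permutes the $H_i$ transitively, so the $V_i$ have equal dimensions. Since $u$ has two blocks, $\dim(V_2\otimes\dots\otimes V_r)\leq2$. As $\dim V>4$, we get $r=1$. Composing with a field automorphism removes the twist, and this proves the first assertion.

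Conjugation by $h$ is an automorphism of $H$. By the description of automorphisms of groups of Lie type \cite[\S2.5]{GLS}, it is induced by $\alpha\circ{\rm Fr}^j$ for an algebraic automorphism $\alpha$ of $\cH$. We may take $0\leq j<m$, because $F$ is the identity on $\cH^F$. The highest weight $\lambda'$ of $\pi\circ\alpha$ is $p$-restricted, and Steinberg's theorem gives $p^j\lambda'=\lambda$. Since $\lambda$ is nonzero and $p$-restricted, $j=0$ and $\pi\circ\alpha\cong\pi$. By Schur's lemma for $H$, an intertwining operator is a multiple of $h$. So $h$ normalizes $\fh=d\pi(\Lie\cH)$.

The eigenvalues $x^2$, $1$, $x^{-2}$ of $h$ on $\End(V)$ are distinct, because $x^4\neq1$. Hence $\mu$ has the same eigenspaces there, and it also normalizes $\fh$. As $\lambda$ is restricted, $\fh$ is irreducible on $V$ \cite[II.3.15]{Jan}. The centre of $\Lie\cH$ then acts by scalars of trace zero, hence by zero. So $\fh$ is the classical simple Lie algebra attached to $\cH$, and the identity component of its automorphism group is the image of $\cH$ \cite{St61}. By Schur's lemma, $\mu$ takes values in $\kbar^\times\pi(\cH)$. Its image is connected and has determinant one, so it lies in $\pi(\cH)$.
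\end{proof}

\begin{lem}\label{l:identify}
The group $H$ is conjugate in $\GL(V)$ to $\Sp_{2g}(k_0)$ for a finite field $k_0\subset\kbar$.
\end{lem}
\begin{proof}
The centralizer $L$ of $\mu$ in $\pi(\cH)$ is a Levi subgroup containing $u$. Choose a Borel subgroup of $L$ containing $u$, and a maximal torus in it. Extend the resulting positive roots of $L$ to a positive system for $\cH$ that makes $\mu$ dominant. Let $\ell$ be the difference between the largest and smallest heights of weights of $V_+$. The operator $u-1$ raises heights, and $(u-1)^{g-1}\neq0$ on $V_+$. Hence
\begin{equation}\label{eq:height}
\ell\geq g-1.
\end{equation}

The weights of $V$ pair with $\mu$ to $\pm1$, so the roots pair with $\mu$ to $0$ or $\pm2$. Thus $\mu/2$ is the fundamental coweight of a simple root that has coefficient $1$ in the highest root and coefficient $\frac12$ in $\lambda$. Also $V$ is self-dual for $H$, hence for $\cH$, so $\lambda=-w_0\lambda$ where $w_0$ is the longest element of the Weyl group. For every fundamental weight $\varpi$, the number $\langle\varpi-w_0\varpi,\mu/2\rangle$ is a positive integer. Since $\langle\lambda-w_0\lambda,\mu/2\rangle=1$, the weight $\lambda$ is fundamental. The tables of \cite{Bou} now leave the following possibilities; compare Deligne's table \cite[1.3.9]{Del}.
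\begin{enumerate}
\item[(a)] The natural module of $C_g$.
\item[(b)] The natural module of $D_r$ with $r\geq3$, the spin module of $B_3$, or a half-spin module of $D_4$.
\item[(c)] The $r$th exterior power of the natural module of $A_{2r-1}$, with $r\geq3$.
\item[(d)] The spin module of $B_r$, or a half-spin module of $D_{r+1}$, with $r\geq4$.
\end{enumerate}
These modules are minuscule, so their weights are the same as in characteristic zero. The modules in (b) are orthogonal, whereas the irreducible group $H$ preserves an alternating form. In (c), $V_+$ is the $(r-1)$st exterior power for $A_{2r-2}$, or its dual, so $g=\binom{2r-1}{r-1}$ and $\ell=r(r-1)$. In (d), $V_+$ is the spin module of $B_{r-1}$ or a half-spin module of $D_r$, so $g=2^{r-1}$ and $\ell=r(r-1)/2$. Both contradict \eqref{eq:height}. So (a) holds.
\end{proof}

\begin{prop}\label{p:higher}
If $g\geq3$, $p>2g$, $x^4\neq1$ and $k=\FF_p(x^2)$, then $\phi_x(\Gamma)=\Sp_{2g}(k)$.
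\end{prop}
\begin{proof}
A matrix that normalizes $\Sp_{2g}(k_0)$ also normalizes its $\FF_p$-span $M_{2g}(k_0)$. So it lies in $\kbar^\times\GSp_{2g}(k_0)$, by the Skolem--Noether theorem. It follows that $\Sp_{2g}(k_0)$ has index two in its normalizer in $\Sp_{2g}(\kbar)$. By Lemma \ref{l:identify} we get $[G:H]\leq2$, and so $\phi(\Lambda)\subseteq H$. The traces of $\phi(\Lambda)$ therefore lie in $k_0$, and Lemma \ref{l:trace} gives $k\subseteq k_0$. Hence $|G|\geq|\Sp_{2g}(k_0)|\geq|\Sp_{2g}(k)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} for $g\geq3$]
If $\phi_x$ is surjective, then $(2g)!\,(x^4-1)\in A^\times$ by Lemma \ref{l:obstruction}. Then $A=\ZZ[x^2]$ by Proposition \ref{p:lift} and Lemma \ref{l:trace}. Conversely, under these conditions $\phi_x$ is surjective modulo each maximal ideal by Proposition \ref{p:higher}, and its trace ring is $A$ by Lemma \ref{l:trace}. So Proposition \ref{p:lift} applies. For the statement about $\ZZ_p$, take $A=\ZZ/p^r\ZZ$ for all $r$.
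\end{proof}

\section{The associated subgroups and curves}\label{s:curves}
The kernels of all the surjections above are noncongruence when $A\neq0$, since the simple group $\PSp_{2g}(k)$ with $g\geq2$ and $p\geq5$ is not a composition factor of any $\SL_2(\ZZ/N\ZZ)$. We now return to degree four. Recall that for $p\geq5$ every automorphism of $\Sp_4(\FF_p)$ or $\PSp_4(\FF_p)$ is induced by $\GSp_4(\FF_p)$.

\subsection{Counting the subgroups}
\begin{cor}
For a prime $p\geq5$, the number of normal subgroups of $\Gamma$ with quotient isomorphic to $\Sp_4(\FF_p)$ is
\[
N_p=p^2-4p+8+\leg2+2\leg3+2\leg5.
\]
The number of $\GSp_4(\ZZ/p^r\ZZ)$-classes of surjections $\Gamma\to\Sp_4(\ZZ/p^r\ZZ)$ is $p^{2r-2}N_p$.
\end{cor}
\begin{proof}
By Theorem \ref{t:four}, it suffices to show that $\Delta\neq0$ at exactly $N_p$ points of $\FF_p^2$. There are $(p-1)(p-2)+1+\leg3$ points with $s\Delta_1\neq0$, and we must remove those with $\Delta_2=0$. By \eqref{eq:ab}, the curve $\Delta_2=0$ is parametrized over $\overline\FF_p$ by
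\[
s=a^3-2a,\qquad t=a^4-3a^2,\qquad s^2-t-3=(a^2-1)^2(a^2-3).
\]
So $s\Delta_1\neq0$ means $a^2\notin\{0,1,2,3\}$, which holds for $p-5-\leg2-\leg3$ values $a\in\FF_p$.

Distinct values $a$ and $b$ give the same point only if $b=a^3-3a$ and $a=b^3-3b$. When $s\neq0$, subtracting and adding these equations gives $s^2-t=2$ and $s^2-3t=4$, so $(s,t)=(\pm1,-1)$. The values of $a$ over each of these two points are the roots of $Z^2\mp Z-1$, and $1+\leg5$ of them are rational. Every other rational point comes from a unique, hence rational, value of $a$. So we remove $p-5-\leg2-\leg3-2\leg5$ points, which leaves $N_p$.
\end{proof}

\subsection{The Galois action}
Let $g=2$ and $x\in\FF_p^\times$. By Theorem \ref{t:main}, $\phi_x$ maps onto $\Sp_4(\FF_p)$ exactly when $x^2$ has order at least $4$. In this case let $X_x$ be the modular curve of $\Gamma(\phi_x,p)$. We regard it as a cover of the $j$-line over $\overline\QQ$, which is Galois with group $\PSp_4(\FF_p)$.

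\begin{cor}
The covers $X_x$ and $X_y$ are isomorphic if and only if $y^2=x^{\pm2}$. They are conjugate under $\Gal(\overline\QQ/\QQ)$ if and only if $x^2$ and $y^2$ have the same order $m$. The covers with a given $m$ form a complete Galois orbit, with field of moduli $\QQ(\cos(2\pi/m))$. In particular, for $p>7$ the primitive roots mod $p$ give a single orbit.
\end{cor}
\begin{proof}
A surjection $\Gamma\to\PSp_4(\FF_p)$ has exactly two lifts to $\Sp_4(\FF_p)$: the image of $Q$ has a unique lift of order three, and either lift of the image of $S$ will do. Both lifts are surjective, and their parameters are $(\pm s,t)$. By Theorem \ref{t:four}, the resulting covers are classified by $(s^2,t)$. This pair depends only on the image of $T$ up to automorphisms of $\PSp_4(\FF_p)$. For $X_x$ it is $(4a^2,a^2)$ with $a^2=x^2+2+x^{-2}$, which proves the first claim.

Let $\tau\in\Gal(\overline\QQ/\QQ)$. The conjugate cover $X_x^\tau$ has the same group, branch points and ramification indices, so it also comes from a surjection $\Gamma\to\PSp_4(\FF_p)$. By Fried's branch cycle argument \cite[Lemma 2.8]{Vol}, its monodromy at the cusp is conjugate to the image of $\phi_x(T)^c$. Here $c\in(\ZZ/p(p-1)\ZZ)^\times$ is the value at $\tau$ of the cyclotomic character, or of its inverse, according to convention. Now $\phi_x(T)^c$ and $\phi_{x^c}(T)$ have the same characteristic polynomial. Hence $X_x^\tau\cong X_{x^c}$. As $\tau$ varies, $x^{2c}$ runs through all elements of order $m$, and $\tau$ fixes $X_x$ exactly when $c\equiv\pm1\pmod m$.
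\end{proof}

\begin{rmk}
The same statement holds for the covers of degree $(p^2+1)(p+1)$ studied in \cite[\S4.2]{BFF}. Each is the quotient of its Galois closure $X_x$ by a Siegel parabolic subgroup, and automorphisms of $\PSp_4(\FF_p)$ preserve this conjugacy class of subgroups. For $p=11$, the two groups with $x=2$ and $x=8$ that are distinguished in the last remark of \cite{BFF} give Galois conjugate covers with field of moduli $\QQ(\sqrt5)$.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AK} S. Albeverio and A. Kosyak, \emph{$q$-Pascal's triangle and irreducible representations of the braid group $B_3$ in arbitrary dimension}, arXiv:0803.2778.
\bibitem{Alp} J. L. Alperin, \emph{Local representation theory}, Cambridge University Press, 1986.
\bibitem{AB} S. Arias-de-Reyna and G. B\"ockle, \emph{Deformation rings and images of Galois representations}, arXiv:2107.03114.
\bibitem{BFF} A. Babei, A. Fiori and C. Franc, \emph{Families of $\phi$-congruence subgroups of the modular group}, arXiv:2206.12442.
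\bibitem{BFF2} A. Babei, A. Fiori and C. Franc, \emph{The moduli space of representations of the modular group into $G_2$}, arXiv:2501.17276.
\bibitem{BZ} H. I. Blau and J. Zhang, \emph{Linear groups of small degree over fields of finite characteristic}, J. Algebra \textbf{159} (1993), 358--386.
\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.
\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge University Press, 2013.
\bibitem{CD} M. Cazzola and L. Di Martino, \emph{$(2,3)$-generation of $\PSp(4,q)$, $q=p^n$, $p\neq2,3$}, Results Math. \textbf{23} (1993), 221--232.
\bibitem{Del} P. Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, part 2 (1979), 247--289.
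\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.
\bibitem{GHT} R. Guralnick, F. Herzig and P. H. Tiep, \emph{Adequate groups of low degree}, Algebra Number Theory \textbf{9} (2015), 77--147; arXiv:1311.1786.
\bibitem{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, 2003.
\bibitem{LS} M. W. Liebeck and A. Shalev, \emph{Classical groups, probabilistic methods, and the $(2,3)$-generation problem}, Ann. of Math. \textbf{144} (1996), 77--125.
\bibitem{Man} J. Manoharmayum, \emph{A structure theorem for subgroups of $GL_n$ over complete local Noetherian rings with large residual image}, arXiv:1304.1196.
\bibitem{MVW} C. R. Matthews, L. N. Vaserstein and B. Weisfeiler, \emph{Congruence properties of Zariski-dense subgroups I}, Proc. London Math. Soc. \textbf{48} (1984), 514--532.
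\bibitem{PTV} M. A. Pellegrini, M. C. Tamburini Bellani and M. A. Vsemirnov, \emph{Uniform $(2,k)$-generation of the $4$-dimensional classical groups}, J. Algebra \textbf{369} (2012), 322--350; arXiv:1101.2358.
\bibitem{Rib} K. A. Ribet, \emph{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. \textbf{98} (1976), 751--804.
\bibitem{Sco} L. L. Scott, \emph{Matrices and cohomology}, Ann. of Math. \textbf{105} (1977), 473--492.
\bibitem{St61} R. Steinberg, \emph{Automorphisms of classical Lie algebras}, Pacific J. Math. \textbf{11} (1961), 1119--1129.
\bibitem{St63} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. \textbf{22} (1963), 33--56.
\bibitem{TW} I. Tuba and H. Wenzl, \emph{Representations of the braid group $B_3$ and of $\SL(2,\ZZ)$}, Pacific J. Math. \textbf{197} (2001), 491--510; arXiv:math/9912013.
\bibitem{Vol} H. V\"olklein, \emph{Groups as Galois groups}, Cambridge University Press, 1996.
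\end{thebibliography}
\end{document}
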